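# Well ordered facet covers are spheres: a short proof of the Erey–Faridi theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erey and Faridi showed that a well ordered facet cover forces a nonzero multigraded Betti number, and that such covers determine all Betti numbers of the facet ideal of a simplicial forest. We prove both statements in about a page, quoting only Hochster's formula. A well ordered cover partitions the vertices into blocks. The join of the boundaries of these blocks is a sphere that contains a maximal face of the Stanley–Reisner complex, and so cannot bound. The same method extends the nonvanishing characterization to chordal clutters.

## 1. The theorem

Let $\Gamma$ be a simplicial complex on $V=\{x_1,\dots,x_n\}$, let $\Bbbk$ be any field, and let $S=\Bbbk[x_1,\dots,x_n]$. For $W\subseteq V$ put $x^W=\prod_{x\in W}x$. The *facet ideal* $I$ of $\Gamma$ is generated by the monomials $x^F$, where $F$ runs over the facets. The Betti numbers of $S/I$ vanish in non-squarefree multidegrees, so we need only consider
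$$b_{i,W}=\dim_\Bbbk \operatorname{Tor}_i^S(S/I,\Bbbk)_{x^W}.$$

A member $F$ of a finite family of sets $E$ is a *leaf* if $E=\{F\}$, or if some $G\in E\setminus\{F\}$ contains $F\cap H$ for every $H\in E\setminus\{F\}$. The family is a *forest* if every nonempty subfamily has a leaf. The complex $\Gamma$ is a *simplicial forest* if its facets form a forest.

Sets $F_1,\dots,F_k$ form a *minimal cover* of $W$ if their union is $W$ and each $F_j$ has a *private vertex*, one lying in no $F_l$ with $l\ne j$. The *induced subcollection* $\Gamma_W$ is the family of facets contained in $W$, regarded as having vertex set $W$. A *well ordered facet cover* of $\Gamma_W$ is a minimal cover $F_1,\dots,F_k\in\Gamma_W$ of $W$ such that every other $H\in\Gamma_W$ satisfies
$$F_j\subseteq H\cup F_{j+1}\cup\dots\cup F_k\quad\text{for some } j\le k-1. \tag{1}$$

**Theorem 1** (Erey–Faridi [5, Corollary 3.4 and Theorem 3.7]). *Let $W\subseteq V$ and $i\geq 1$.*

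**(a)** *For any $\Gamma$, if $\Gamma_W$ has a well ordered facet cover of length $i$, then $b_{i,W}\neq0$.*

**(b)** *If $\Gamma$ is a simplicial forest, then*
$$b_{i,W}\ne0\iff b_{i,W}=1\iff \Gamma_W\text{ has a well ordered facet cover of length } i.$$
*In particular, $b_{i,j}(S/I)$ is the number of induced subcollections on $j$ vertices that have a well ordered facet cover of length $i$.*

### Previous work

In [5], part (a) is proved by making the cover a facet of a Lyubeznik complex [12] and applying a criterion of Barile [2]. Part (b) also uses:

- the splitting formula of Hà and Van Tuyl [9];
- Faridi's theorem that localizations of forests are forests [6];
- a product formula for connected components [4];
- the main theorem of [4], that $\sum_i b_{i,W}\le1$ for forests;
- a case analysis that lifts covers from a localization.

We know of no other proof of (b). The later papers [7, 8] quote the results of [4, 5]. Moradi and Khosh-Ahang Ghasr [14] prove criteria closely related to (a) using the Taylor resolution.

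For graphs, the description of Betti numbers is due to Kimura [11]. Ehrenborg and Hetyei [3] had shown that the independence complex of a graph forest is contractible or homotopy equivalent to a sphere.

### What is new

The main new step is to rewrite (1) as "every facet contains a block", for a natural partition of $W$ into blocks. Part (a) then follows by exhibiting a sphere, with no free resolution. Lifting a cover needs no case analysis, because its blocks do not change.

For (b) we keep Erey and Faridi's idea of removing a leaf and appending it to the cover. One quotient by a cone replaces the splitting formula. The same induction proves the main theorem of [4] instead of assuming it, and it needs neither connected components nor a record of homological degrees.

The two topological devices are known. Factoring out the star of a vertex is standard. That a sphere through a maximal face cannot bound is the principle behind the *cross-cycles* in independence complexes of graphs [10], [1, Lemma 2.2].

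Section 2 contains the entire proof. Section 3, which that proof does not use, gives the extension to chordal clutters.

## 2. The proof

For a family $E$ of subsets of a finite set $W$, let
$$\Delta(E,W)=\{A\subseteq W : A\text{ contains no member of }E\}.$$
Homology is reduced and has coefficients in $\Bbbk$. The complex $\{\emptyset\}$ is the $(-1)$-sphere, and the void complex has zero homology. Hochster's formula [13, Corollary 5.12], valid for every squarefree monomial ideal, says
$$b_{i,W}=\dim_\Bbbk\widetilde H_{|W|-i-1}\big(\Delta(\Gamma_W,W)\big). \tag{2}$$

Define the *blocks* of a minimal cover $F_1,\dots,F_k$ of $W$ by
$$B_j=F_j\setminus(F_{j+1}\cup\dots\cup F_k).$$
They partition $W$, and $B_j$ contains the private vertices of $F_j$.

The inclusion in (1) says exactly that $B_j\subseteq H$. Each $F_j$ contains $B_j$, and no facet other than $F_k$ contains $B_k=F_k$. Thus, for $E=\Gamma_W$, a minimal cover of $W$ by members of $E$ is well ordered if and only if
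$$\textit{every member of $E$ contains a block.}\tag{$*$}$$
We take $(*)$ as the definition of a *well ordered cover of $(E,W)$* for any family $E$ of subsets of $W$.

**Lemma 2.** *If $(E,W)$ has a well ordered cover $F_1,\dots,F_k$, then $\Delta=\Delta(E,W)$ has $\widetilde H_{|W|-k-1}(\Delta)\ne0$.*

*Proof.* The subsets of $W$ that contain no block form the join of simplex boundaries
$$\Sigma=\partial B_1*\dots*\partial B_k,$$
a sphere of dimension $|W|-k-1$. By $(*)$, $\Sigma\subseteq\Delta$.

Choose a private vertex $v_j$ of each $F_j$, and put $A=W\setminus\{v_1,\dots,v_k\}$. The set $A$ omits exactly one vertex of each block, so it has coefficient $\pm1$ in the fundamental cycle of $\Sigma$. But $A$ is a maximal face of $\Delta$, since $A\cup\{v_j\}\supseteq F_j$ for every $j$. So $A$ has coefficient $0$ in every boundary of $\Delta$, and the cycle is not a boundary. ∎

**Lemma 3.** *If $E$ is a forest and $\Delta=\Delta(E,W)$ has nonzero homology, then its total homology is one-dimensional and $(E,W)$ has a well ordered cover.*

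*Proof.* We use induction on $|W|$. We may discard the members of $E$ that are not inclusion-minimal, since this affects neither $\Delta$ nor $(*)$. As $\Delta$ is not void, $\emptyset\notin E$. If $E$ is empty, then $\Delta$ is the full simplex on $W$. This forces $W=\emptyset$, and the lemma holds with the empty cover.

Otherwise let $F$ be a leaf. It has a vertex $v$ lying in no other member: take any vertex of $F$ if $E=\{F\}$, and otherwise any vertex of $F\setminus G$, with $G$ as in the definition of a leaf. Put
$$W'=W\setminus F,\qquad E'=\{H\setminus F: H\in E,\ H\ne F\},\qquad \Delta'=\Delta(E',W').$$
Then $E'$ is a forest. Indeed, given a nonempty subfamily of $E'$, choose one preimage in $E$ for each member. A leaf among these preimages maps to a leaf of the subfamily.

The star $C=\{A\in\Delta: A\cup\{v\}\in\Delta\}$ is a cone or is void, so $\Delta$ has the same homology as the pair $(\Delta,C)$. Since $F$ is the only member containing $v$, a face of $\Delta$ lies outside $C$ exactly when it contains $F\setminus\{v\}$. These faces are precisely the sets
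$$A'\cup(F\setminus\{v\}),\qquad A'\in\Delta'.$$
Order the vertices so that those of $F$ come last. The chain complex of $(\Delta,C)$ is then the augmented chain complex of $\Delta'$, shifted in degree. So $\Delta$ and $\Delta'$ have the same homology up to a shift.

By induction this homology is one-dimensional, and $(E',W')$ has a well ordered cover $F_1\setminus F,\dots,F_r\setminus F$ with $F_j\in E\setminus\{F\}$. The sequence $F_1,\dots,F_r,F$ is a minimal cover of $W$, because the old private vertices stay private and $v$ is private to $F$. Its blocks are the old blocks together with $F$. Every member $H\neq F$ contains $H\setminus F$, and hence an old block. So $(*)$ holds. ∎

**Proof of Theorem 1.** Part (a) is Lemma 2 together with (2).

For (b), suppose that $b_{i,W}\ne0$. Applying Lemma 3 to the forest $\Gamma_W$ gives $\sum_l b_{l,W}=1$, so $b_{i,W}=1$. It also gives a well ordered cover, of some length $k$. By Lemma 2, $b_{k,W}\ne0$, so $k=i$. Conversely, each of the last two conditions in (b) implies $b_{i,W}\neq0$, trivially or by (a). Summing over all $W$ with $|W|=j$ gives the formula for $b_{i,j}(S/I)$. ∎

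The consequences in [5, Corollary 3.10] follow at once. For a forest, all well ordered covers of $\Gamma_W$ have the same length, because $\sum_l b_{l,W}\le 1$. The projective dimension and regularity of $S/I$ are the maxima of $k$ and $|W|-k$, respectively, over all well ordered covers $F_1,\dots,F_k$ of all $\Gamma_W$.

**Example.** The running example of [5] has facets $123,\ 134,\ 345,\ 356$. The cover $345,\ 356,\ 123$ has blocks $4,\ 56,\ 123$, and the remaining facet $134$ contains the block $4$. Here $\Sigma$ is the boundary of a triangular bipyramid, and it contains the maximal face $235$ of $\Delta$. This $2$-sphere accounts for $b_{3,6}(S/I)=1$.

## 3. An extension to chordal clutters

We recall Woodroofe's definitions [15]. A *clutter* on $W$ is a family of subsets of $W$, none containing another. *Deleting* a vertex $v$ removes it from $W$ and discards the members containing it. *Contracting* $v$ removes it from $W$ and from every member, and then keeps only the inclusion-minimal sets. A *minor* is the result of any sequence of these operations.

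A vertex $v$ is *simplicial* if, for any two distinct members $F,H$ containing $v$, some member is contained in $(F\cup H)\setminus\{v\}$. A clutter is *chordal* if every minor with at least one vertex has a simplicial vertex. Examples include the facets of a simplicial forest, the edges of a chordal graph, and the circuits of a matroid.

**Theorem 4.** *If the facets of $\Gamma$ form a chordal clutter, then $b_{i,W}\ne0$ if and only if $\Gamma_W$ has a well ordered facet cover of length $i$.*

For chordal graphs this recovers Kimura's criterion [11, Theorem 4.1], through the dictionary in [5, Proposition 4.3]. To our knowledge the general statement is new. The Betti numbers can now exceed $1$, as the three edges of a triangle show.

*Proof.* Sufficiency is Lemma 2 together with (2). For necessity, note that $\Gamma_W$ is a minor, and so is chordal. We prove the following by induction on $|W|$: if $E$ is a chordal clutter on $W$ and $\Delta=\Delta(E,W)$ has $\widetilde H_{|W|-i-1}(\Delta)\ne0$, then $(E,W)$ has a well ordered cover of length $i$.

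If $W=\emptyset$, the hypothesis forces $E=\emptyset$ and $i=0$, and the empty cover works. Otherwise choose a simplicial vertex $v$, and let $C$ be its star. For each member $F$ containing $v$, put
$$E_F=\{G\setminus F: G\in E,\ v\notin G\},\qquad \Delta_F=\Delta(E_F,W\setminus F).$$
The minimal members of $E_F$ form the minor obtained by deleting $v$ and contracting the rest of $F$.

Let $A\in\Delta\setminus C$. Then $A\cup\{v\}$ contains a member $F$, and $v\in F$. This member is unique, since by simpliciality a second one would force a member inside $A$. Thus the faces outside $C$ are exactly the sets $A'\cup(F\setminus\{v\})$ with $v\in F\in E$ and $A'\in\Delta_F$, and each arises once. By uniqueness, removing a vertex of $F\setminus\{v\}$ from such a face gives a face of $C$. So the chain complex of $(\Delta,C)$ splits as a direct sum, and
$$\widetilde H_{|W|-i-1}(\Delta)\;\cong\;\bigoplus_{F\in E,\ v\in F}\widetilde H_{|W\setminus F|-(i-1)-1}(\Delta_F).$$

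Choose $F$ whose summand is nonzero. By induction applied to the minimal members of $E_F$, the pair $(E_F,W\setminus F)$ has a well ordered cover $F_1\setminus F,\dots,F_{i-1}\setminus F$, with $F_j\in E$ and $v\notin F_j$. As in Lemma 3, the sequence $F_1,\dots,F_{i-1},F$ is a minimal cover of $W$ whose blocks are the old blocks and $F$.

Every member avoiding $v$ contains an old block. If a member $H\ne F$ contains $v$, choose a member $G\subseteq(F\cup H)\setminus\{v\}$. Then $H$ contains $G\setminus F\in E_F$, and hence an old block. So $(*)$ holds. ∎
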